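\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}{Example}[section]

\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\C{{\mathcal C}}
\def\I{{\mathcal I}}
\def\Z{{\mathcal Z}}
\def\N{{\mathbb N}}
\def\comp{{\mathbb C}}
\def\cst{{C${}^*$}}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title[Ideals of the core for arbitrary self-similar maps]
{Ideals of the core of \cst-algebras associated with arbitrary
self-similar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ideals of the core of the \cst-algebra associated with
any self-similar map, with no condition on its overlaps or its branch
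points. The non-zero ideals correspond to finite sequences of closed
subsets of the branch set which satisfy an explicit compatibility
condition. This removes all three hypotheses from the classification of
Kajiwara and Watatani. We determine exactly when the ideals are
determined by their intersections with the coefficient algebra $C(K)$.
The proof gives the primitive ideal space of the core, with its topology,
for every separable full \cst-correspondence with unital injective left
action. In particular it applies to all rational functions of degree at
least two.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact metric space which is covered by its images under
contractions $\gamma_1,\dots,\gamma_N$. The family $\gamma$ is called a
self-similar map. Kajiwara and Watatani \cite{KW1} attached to it a
\cst-correspondence $X_\gamma$ over $C(K)$ and the Cuntz-Pimsner algebra
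$\O_\gamma$. The core $\F^{(\infty)}$ is the algebra of gauge invariant
elements of $\O_\gamma$. Even when $\O_\gamma$ is simple, the core can
have many ideals, which come from the points where two of the
contractions agree.

In \cite{KW4}, Kajiwara and Watatani classified these ideals under their
Assumption B. It requires that (1) the $\gamma_j$ are inverse branches of
one continuous map, (2) there are only finitely many branch points, and
(3) no branch point is postcritical. They proved that an ideal $I$ is
then determined by $I\cap C(K)$, and that the proper closed subsets of
$K$ which arise are the finite unions of finite orbits of branch points.
Their papers on traces \cite{KW3} and on dimension groups \cite{KW5} use
the same or stronger hypotheses. The algebras $\O_\gamma$ of systems with
large overlaps were studied by Mundey \cite{Mu}, and their KMS states by
Mampusti, Mundey and Seaton \cite{MMS}.

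Here we classify the ideals of the core for every self-similar map. For a
closed set $F\subset K$ put $\Gamma(F)=\bigcup_j\gamma_j(F)$. Let $B(F)$
be the set of points whose every neighborhood contains two distinct
points $\gamma_i(y)$, $\gamma_j(y)$ with $y\in F$. The main theorem
(Theorem \ref{thm:main}) says that the non-zero ideals correspond
bijectively to the sequences $(Z_n)_{n\ge0}$ of closed subsets of
$B=B(K)$ which are eventually empty and satisfy
\[
 B(\Gamma^{m-n-1}(Z_m))\subset Z_n\qquad(n<m).
\]
The primitive ideals are $0$ and one maximal ideal $J^{(b,n)}$ for each
$b\in B$ and $n\ge0$. The displayed condition is void when $B$ is finite.
In general it records how an irreducible representation splits in a
limit along the branch set.

We also settle when $I\cap C(K)$ determines $I$
(Theorem \ref{thm:separate}). This happens exactly when each finite orbit
$\Gamma^n(b)$, $b\in B$, has a point which lies in no other such orbit.
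Thus condition (2) is not needed for this conclusion, and in the presence
of (1), condition (3) for the set $B$ is necessary and sufficient.
Examples show that neither (1) nor (3) can be omitted while the other two
conditions are kept, and that (1) cannot be replaced by the open set
condition.

Contractivity is used only at the last step. Before that, we describe the
primitive ideal space of the core for any separable full correspondence
with unital injective left action, in terms of branch points and infinite
paths (Theorem \ref{thm:prim}). We find that the classification above
holds precisely for topologically exact systems. These include every
rational function of degree at least two on its Julia set.

Several ingredients come from earlier work. From \cite{KW4} we take the
closed sets $F^I_n$ given by the Rieffel correspondence, the model ideals
$J^{(b,n)}$ and the use of the density of orbits. The sets $F^I_n$ do not
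determine $I$ in general, so we add a second sequence $Z^I_n$. This is
Katsura's idea of $O$-pairs \cite{Ka2}. Proposition \ref{prop:lattice}
should be regarded as a graded form of \cite[Theorem 8.6]{Ka2}; compare
the description of the crossed product by the gauge action in \cite{S}.
We give a direct proof. The construction of a generic infinite path is
modelled on the treatment of maximal tails for graphs and topological
graphs \cite{DT,Ka1}. Unlike \cite{KW4} we use no traces, and we do not
study them here.

Section 2 introduces the relative branch sets $B(F)$ and relates them to
compact operators. Section 3 studies the representations of the finite
cores on fibers. Section 4 contains the classification and the examples.

\section{Self-similar maps and relative branch sets}

Ideals are closed and two-sided, and $\N=\{0,1,2,\dots\}$.
Let $K$ be a non-empty compact metric space. A \emph{self-similar map} on
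$K$ is a family $\gamma=(\gamma_1,\dots,\gamma_N)$, $N\ge2$, of maps
$K\to K$ with Lipschitz constants less than one such that
$K=\bigcup_j\gamma_j(K)$. The maps need not be injective or distinct. Put
\begin{align*}
 E_{ij}&=\{y\in K\mid\gamma_i(y)=\gamma_j(y)\},\qquad
 B_\gamma=\bigcup_{i<j}\gamma_i(E_{ij}),\\
 P_\gamma&=\{y\in K\mid
 \gamma_{j_1}\circ\dots\circ\gamma_{j_k}(y)\in B_\gamma
 \text{ for some }k\ge1\text{ and }j_1,\dots,j_k\}.
\end{align*}
For comparison we state Assumption B of \cite{KW4}, which we do not
impose.
\begin{enumerate}
\item[(B1)] Some continuous $h:K\to K$ satisfies
$h\circ\gamma_j=\mathrm{id}$ for all $j$.
\item[(B2)] $B_\gamma$ is finite.
\item[(B3)] $B_\gamma$ and $P_\gamma$ are disjoint.
\end{enumerate}

The following notion lets us treat rational functions at the same time.

\begin{defn}
A \emph{branched system} of degree $N$ on $K$ consists of a closed set
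$\C\subset K\times K$ whose first projection is onto and a function
$e:\C\to\{1,\dots,N\}$ with the following properties, where
$\Gamma(y)=\{x\mid(x,y)\in\C\}$. We have
$\sum_{x\in\Gamma(y)}e(x,y)=N$ for all $y\in K$, and
$y\mapsto\sum_{x\in\Gamma(y)}e(x,y)f(x,y)$ is continuous for all
$f\in C(\C)$.
\end{defn}

A branched system makes $X=C(\C)$ a correspondence over $A=C(K)$ by
\[
 (\phi(a)fa')(x,y)=a(x)f(x,y)a'(y),\qquad
 (f|g)(y)=\sum_{x\in\Gamma(y)}e(x,y)\overline{f(x,y)}g(x,y).
\]
It is full, and $\phi$ is unital and injective.

\begin{exam}
A self-similar map gives the branched system
$\C=\{(\gamma_j(y),y)\mid y\in K,\ 1\le j\le N\}$,
$e(x,y)=\#\{j\mid\gamma_j(y)=x\}$. Then $X$ is the correspondence
$X_\gamma$ of \cite{KW1}, and $\O_\gamma=\O_X$. The same formulas apply
to any finite family of continuous maps whose images cover $K$.
\end{exam}

\begin{exam}
Let $h$ be a rational function of degree $N\ge2$, and let $K$ be its
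Julia set or the Riemann sphere. Take $\C=\{(x,h(x))\mid x\in K\}$ and
let $e$ be the local degree. This gives the correspondences of
\cite{KW2}.
\end{exam}

\begin{defn}
For a closed set $F\subset K$ put $\Gamma(F)=\bigcup_{y\in F}\Gamma(y)$.
The \emph{branch set relative to $F$} is the set $B(F)$ of $x\in K$ such
that every neighborhood of $x$ contains two distinct points of
$\Gamma(y)$ for some $y\in F$. We put $B=B(K)$ and
$O_{b,n}=\Gamma^n(\{b\})$.
\end{defn}

The sets $B(F)\subset\Gamma(F)$ are closed. We have
$B(F\cup F')=B(F)\cup B(F')$, and $B(F)$ is empty if $F$ is finite. For a
self-similar map, passing to subsequences gives
\begin{equation}\label{eq:BF}
 B(F)=\bigcup_{i<j}\gamma_i\bigl(E_{ij}\cap
 \overline{F\setminus E_{ij}}\bigr),\qquad
 B=\bigcup_{i<j}\gamma_i(\partial E_{ij})\subset B_\gamma .
\end{equation}
So $B=B_\gamma$ if the sets $E_{ij}$, $i<j$, have empty interior. This is
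the case under Assumption B, where they are finite and $K$ has no
isolated points.

We recall some facts on Hilbert modules over a general \cst-algebra $A$;
see \cite[Section 1]{Ka2} and \cite[Chapter 3]{RW}. For a closed set
$F\subset\Prim A$, let $\I(F)$ be the intersection of its members. For a
Hilbert $A$-module $Y$ put $Y|_F=Y/Y\I(F)$. An adjointable operator
$T\in\L(Y)$ induces $T|_F\in\L(Y|_F)$. Where a closed set is expected, a
point $y$ stands for $\overline{\{y\}}$.
\begin{enumerate}
\item[(R1)] $T|_F=0$ if and only if $(\xi|T\eta)\in\I(F)$ for all
$\xi,\eta\in Y$, if and only if $T|_y=0$ for all $y\in F$.
\item[(R2)] The map $\K(Y)\to\K(Y|_F)$ is onto. Its kernel is the closed
span of the rank one operators $\theta_{\xi a,\eta}$ with $a\in\I(F)$.
\item[(R3)] (Rieffel correspondence) If $Y$ is full, sending $F$ to this
kernel is an order reversing bijection from the closed sets onto the
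ideals of $\K(Y)$. Closures of points correspond to primitive ideals.
\end{enumerate}

For $F=K$, part (2) of the next lemma is known; see \cite{KW1,KW2}, and
\cite{MT,Mu,MMS} for more general systems. We need it for every $F$.

\begin{lemma}\label{lem:branch}
Let $X$ come from a branched system, let $F\subset K$ be closed and let
$a\in C(K)$.
\begin{enumerate}
\item $\phi(a)|_F=0$ if and only if $a$ vanishes on $\Gamma(F)$.
\item $\phi(a)|_F$ is compact if and only if $a$ vanishes on $B(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X|_F=C(\C\cap(K\times F))$, which gives (1).

Let $x\in B(F)$. Choose $y_k\in F$ and $x_k\ne x'_k$ in $\Gamma(y_k)$
with $x_k,x'_k\to x$. In the Hilbert space $X|_{y_k}$ of functions on
$\Gamma(y_k)$ consider
\[
 v_k=e(x_k,y_k)^{-1}\delta_{x_k}-e(x'_k,y_k)^{-1}\delta_{x'_k}.
\]
Then $\|v_k\|^2\le2$. For $f,g\in X$, uniform continuity of $g$ gives
\[
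 \|\theta_{f,g}|_{y_k}v_k\|\le\|f\|\,|g(x_k,y_k)-g(x'_k,y_k)|\to0 .
\]
Hence $\|T|_{y_k}v_k\|\to0$ for all $T\in\K(X)$. On the other hand
$\|\phi(a)|_{y_k}v_k\|^2\ge|a(x_k)|^2/N$. So $a(x)=0$ if $\phi(a)|_F$ is
compact, by (R2).

For the converse, by approximation and a partition of unity we may assume
that $a\ge0$ and that the support of $a$ lies in an open set $W$ which
contains at most one point of $\Gamma(y)$ for each $y\in F$. Take
$\rho\ge0$ in $C(K)$, supported in $W$ and equal to $1$ on the support of
$a$. The function $d(y)=\max\{1,\sum_xe(x,y)\rho(x)\}$ is continuous, and
$d(y)=e(x,y)$ whenever $y\in F$, $x\in\Gamma(y)$ and $a(x)\ne0$. With
$g(x,y)=a(x)^{1/2}$ we obtain $\phi(a)|_F=\theta_{gd^{-1},g}|_F$.
\end{proof}

\section{Representations of cores on fibers}

From here through Proposition \ref{prop:exact}, $A$ is any non-zero
separable unital \cst-algebra and $X$ is a separable full correspondence
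over $A$ whose left action $\phi$ is unital and injective. We put
$K=\Prim A$ and turn Lemma \ref{lem:branch} into a definition. For a
closed set $F\subset K$, the closed sets $\Gamma(F)$ and $B(F)$ are given
by
\[
 \I(\Gamma(F))=\{a\mid\phi(a)|_F=0\},\qquad
 \I(B(F))=\{a\mid\phi(a)|_F\in\K(X|_F)\},
\]
and $B=B(K)$. Both operations are monotone, $B(F)\subset\Gamma(F)$, and
$\Gamma(F)$ is empty exactly when $F$ is. By fullness there are finitely
many $u_i\in X$ with $\sum_i(u_i|u_i)=1$. Their tensor products have the
same property, so each $X^{\otimes n}$ is full.

Put $\K_n=\K(X^{\otimes n})$, with $\K_0=A$. We embed
$\L(X^{\otimes n})$ in $\L(X^{\otimes n+1})$ by $T\mapsto T\otimes1$ and
put
\[
 \F^{(n)}=\K_0+\dots+\K_n\subset\L(X^{\otimes n}),\quad
 \F^{(\infty)}=\overline{\bigcup_n\F^{(n)}},\quad
 L_n=\overline{\sum_{m\ge n}\K_m}.
\]
By Pimsner \cite{Pi}, $\F^{(\infty)}$ is the core of $\O_X$, where
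$\theta_{\xi,\eta}$ is identified with $S_\xi S_\eta^*$. For
$\xi,\eta\in X^{\otimes n}$ and $T\in\F^{(n)}$ we have
\[
 S_\xi^*TS_\eta=(\xi|T\eta),\qquad
 S_\xi^*\K_{n+1}S_\eta\subset\K_1,\qquad
 S_\xi\K_1S_\eta^*\subset\K_{n+1}.
\]
Each $L_n$ is an ideal of the core, $L_n=\K_n+L_{n+1}$, and
$\F^{(\infty)}=\F^{(n)}+L_{n+1}$. An approximate unit of $\K_n$ converges
to $1$ pointwise on $X^{\otimes m}$ for $m\ge n$. It is therefore an
approximate unit of $L_n$.

For a closed set $F$ we define
\[
 \Pi^{(n)}_F:\F^{(n)}\to\L(X^{\otimes n}|_F),\qquad T\mapsto T|_F .
\]
The next lemma compares two consecutive levels. For $F=K$, part (2) goes
back to \cite{FMR}.

\begin{lemma}\label{lem:step}
Let $F\subset K$ be closed and $T\in\F^{(n)}$.
\begin{enumerate}
\item $\|\Pi^{(n+1)}_F(T)\|=\|\Pi^{(n)}_{\Gamma(F)}(T)\|$.
\item If $\Pi^{(n+1)}_F(T)$ is compact, then $\Pi^{(n)}_{B(F)}(T)=0$.
The converse holds for $T\in\K_n$.
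\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi,\eta,\xi',\eta'\in X^{\otimes n}$ and $\zeta,\zeta'\in X$. We
have
$(\xi\otimes\zeta|T\eta\otimes\zeta')=(\zeta|\phi((\xi|T\eta))\zeta')$.
By (R1) the two $*$-homomorphisms in (1) have the same kernel on
$\F^{(n)}$, and (1) follows.

Suppose that $\Pi^{(n+1)}_F(T)$ is compact. By (R2) there is
$R\in\K_{n+1}$ with $\Pi^{(n+1)}_F(T-R)=0$. Put $a=(\xi|T\eta)$ and
$R'=S_\xi^*RS_\eta\in\K_1$. Then
\[
 (\zeta|(a-R')\zeta')=(\xi\otimes\zeta|(T-R)(\eta\otimes\zeta'))
 \in\I(F).
\]
So $\phi(a)|_F=R'|_F$ and $a\in\I(B(F))$. By (R1),
$\Pi^{(n)}_{B(F)}(T)=0$.

For the converse, (R2) reduces us to $T=S_\xi aS_\eta^*$ with
$a\in\I(B(F))$. Choose $R'\in\K_1$ with $R'|_F=\phi(a)|_F$ and put
$R=S_\xi R'S_\eta^*\in\K_{n+1}$. Then
\[
 (\xi'\otimes\zeta|(T-R)(\eta'\otimes\zeta'))
 =\bigl(\phi((\xi|\xi'))\zeta\bigm|(a-R')\phi((\eta|\eta'))\zeta'\bigr)
 \in\I(F).
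\]
Hence $\Pi^{(n+1)}_F(T)=\Pi^{(n+1)}_F(R)$ is compact.
\end{proof}

For an open set $U\subset K$ put
$U^{(n)}=\{y\in K\mid\Gamma^n(y)\cap U\ne\emptyset\}$. By Lemma
\ref{lem:step}(1), $\Gamma^n(F)$ misses $U$ exactly when $\I(F)$ contains
all $(\xi|a\eta)$ with $a\in\I(K\setminus U)$ and
$\xi,\eta\in X^{\otimes n}$. It follows that $U^{(n)}$ is open and that
\[
 \Gamma^n(F)\cap U\ne\emptyset\iff F\cap U^{(n)}\ne\emptyset .
\]
Consequently $(U^{(n)})^{(m)}=U^{(n+m)}$, and
$\Gamma(\overline{\bigcup_iF_i})=\overline{\bigcup_i\Gamma(F_i)}$ for any
family of closed sets.

\begin{defn}
For an ideal $I$ of $\F^{(\infty)}$, we use (R3) to define closed subsets
$F^I_n$ and $Z^I_n$ of $K$ by
\[
 I\cap\K_n=\K_n\cap\ker\Pi^{(n)}_{F^I_n},\qquad
 (I+L_{n+1})\cap\K_n=\K_n\cap\ker\Pi^{(n)}_{Z^I_n}.
\]
\end{defn}

Thus $I\cap A=\I(F^I_0)$ and $F^{I\cap I'}_n=F^I_n\cup F^{I'}_n$. Also
$L_n\subset I$ if and only if $F^I_n=\emptyset$.

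\begin{lemma}\label{lem:member}
Let $I$ be an ideal of $\F^{(\infty)}$ and $T\in\F^{(n)}$.
\begin{enumerate}
\item If $T\in I+L_n$, then $T\in I+\K_n$.
\item $TL_n\subset I$ if and only if $\Pi^{(n)}_{F^I_n}(T)=0$.
\item $T\in I$ if and only if $T\in I+L_n$ and $\Pi^{(n)}_{F^I_n}(T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(e_k)$ be an approximate unit of $\K_n$, hence of $L_n$. If
$T\in I+L_n$, then $Te_k\to T$ modulo $I$. Since $Te_k\in\K_n$ and
$I+\K_n$ is closed, (1) follows. The inclusion $TL_n\subset I$ is
equivalent to $T\K_n\subset I\cap\K_n$. By (R2) this says that
$\Pi^{(n)}_{F^I_n}(T)$ annihilates all compact operators, which proves
(2). In (3), necessity follows from (2). Conversely, the two conditions
give $Te_k\in I$ and $Te_k\to T$ modulo $I$.
\end{proof}

\begin{lemma}\label{lem:extend}
For a closed set $Z\subset B$, the map $\Pi^{(n)}_Z$ extends to a
$*$-homomorphism $\pi_{Z,n}$ on $\F^{(\infty)}$ which vanishes on
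$L_{n+1}$.
\end{lemma}
\begin{proof}
We have $\F^{(\infty)}/L_{n+1}\cong\F^{(n)}/(\F^{(n)}\cap L_{n+1})$. An
element $T$ of $\F^{(n)}\cap L_{n+1}$ lies in $\K_{n+1}$, by Lemma
\ref{lem:member}(1) with $I=0$. Lemma \ref{lem:step}(2) with $F=K$ gives
$\Pi^{(n)}_B(T)=0$, and so $\Pi^{(n)}_Z(T)=0$.
\end{proof}

\section{Classification of ideals}

We first find the relations among the sets $F^I_n$ and $Z^I_n$.

\begin{defn}
A sequence $(F_n,Z_n)_{n\in\N}$ of pairs of closed subsets of $K$ is
\emph{admissible} if, for every $n$,
\[
 F_n=Z_n\cup\Gamma(F_{n+1}),\qquad B(F_{n+1})\subset Z_n\subset B .
\]
\end{defn}

\begin{prop}\label{prop:lattice}
The map $I\mapsto(F^I_n,Z^I_n)_n$ is a bijection from the ideals of
$\F^{(\infty)}$ onto the admissible sequences. Moreover $I\subset I'$ if
and only if $F^{I'}_n\subset F^I_n$ and $Z^{I'}_n\subset Z^I_n$ for all
$n$.
\end{prop}
\begin{proof}
\emph{Admissibility.} We drop the superscript $I$ and let $T\in\K_n$.
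Apply Lemma \ref{lem:member}(3) at level $n+1$ and Lemma
\ref{lem:step}(1). They show that $T\in I$ if and only if
$\Pi^{(n)}_{Z_n}(T)=0$ and $\Pi^{(n)}_{\Gamma(F_{n+1})}(T)=0$. Hence
$F_n=Z_n\cup\Gamma(F_{n+1})$. If $\Pi^{(n)}_B(T)=0$, then
$T\in\K_{n+1}$ by Lemma \ref{lem:step}(2). Hence $Z_n\subset B$. If
$\Pi^{(n)}_{Z_n}(T)=0$, Lemma \ref{lem:member}(1) gives $R\in\K_{n+1}$
with $T-R\in I$. Then
$\Pi^{(n+1)}_{F_{n+1}}(T)=\Pi^{(n+1)}_{F_{n+1}}(R)$ is compact, so
$\Pi^{(n)}_{B(F_{n+1})}(T)=0$. Hence $B(F_{n+1})\subset Z_n$.

\emph{Order and injectivity.} If $I\subset I'$, the inclusions of closed
sets are clear. Assume these inclusions. Since
$\bigcup_m(I\cap\F^{(m)})$ is dense in $I$, it suffices to show
\[
 I\cap(\K_n+\dots+\K_m)\subset I'\qquad(n\le m).
\]
We use downward induction on $n$. The case $n=m$ is part of the
assumption. Let $n<m$ and $T=T_n+T'\in I$, with $T_n\in\K_n$ and
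$T'\in\K_{n+1}+\dots+\K_m$. Then $T_n\in I+L_{n+1}$, and so
$T_n\in I'+L_{n+1}$. Choose $R\in\K_{n+1}$ with $T_n-R\in I$. This
element lies in $I'+L_{n+1}$, and its restriction to
$F^I_{n+1}\supset F^{I'}_{n+1}$ at level $n+1$ vanishes. By Lemma
\ref{lem:member}(3) it lies in $I'$. The remainder $T'+R$ lies in $I$,
hence in $I'$ by induction.

\emph{Surjectivity.} Given an admissible sequence, define an ideal of
$\F^{(m)}$ by
\[
 I^{(m)}=\ker\Pi^{(m)}_{F_m}\cap\bigcap_{n<m}\ker\pi_{Z_n,n}.
\]
Lemma \ref{lem:step}(1) and $F_m=Z_m\cup\Gamma(F_{m+1})$ give
$I^{(m+1)}\cap\F^{(m)}=I^{(m)}$. So the maps
$\F^{(m)}/I^{(m)}\to\F^{(m+1)}/I^{(m+1)}$ are isometric, and
$I=\overline{\bigcup_mI^{(m)}}$ is an ideal with
$I\cap\F^{(m)}=I^{(m)}$. As $\pi_{Z_n,n}$ vanishes on $\K_m$ for $n<m$,
we get $F^I_m=F_m$. As $\pi_{Z_n,n}$ vanishes on $I+L_{n+1}$, we get
$Z_n\subset Z^I_n$.

Finally let $T\in\K_n$ and $\Pi^{(n)}_{Z_n}(T)=0$. Since
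$B(F_{n+1})\subset Z_n$, Lemma \ref{lem:step}(2) and (R2) give
$R\in\K_{n+1}$ with $\Pi^{(n+1)}_{F_{n+1}}(T-R)=0$. Then
$T-R\in I^{(n+1)}$, so $T\in I+L_{n+1}$. Hence $Z^I_n\subset Z_n$.
\end{proof}

Next we construct two families of primitive ideals. For $b\in B$ and
$n\in\N$ put
\[
 J^{(b,n)}=\ker\pi_{b,n}.
\]
This ideal has $F_n=Z_n=\overline{\{b\}}$, and $F_m=\emptyset$ for $m>n$.
Since $K$ is a $T_0$-space, it determines the pair $(b,n)$.

An \emph{infinite path} is a sequence $x=(x_n)_{n\in\N}$ in $K$ with
$x_n\in\Gamma(x_{n+1})$ for all $n$. Put
\[
 F^x_n=\overline{\bigcup_{m\ge n}\Gamma^{m-n}(x_m)}.
\]
The union is increasing, so $\Gamma(F^x_{n+1})=F^x_n$. Therefore
$(F^x_n,B(F^x_{n+1}))_n$ is admissible. We denote the corresponding ideal
by $J^x$. It contains no $L_n$.

\begin{lemma}\label{lem:hull}
The ideals $J^{(b,n)}$ and $J^x$ are primitive. For any ideal $I$,
\[
 I\subset J^{(b,n)}\iff b\in Z^I_n,\qquad
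 I\subset J^x\iff x_n\in F^I_n\ \text{for all }n .
\]
\end{lemma}
\begin{proof}
Both forward implications follow from Proposition \ref{prop:lattice}.

The image of $\pi_{b,n}$ contains the primitive algebra
$\K(X^{\otimes n}|_b)$ as an essential ideal. So $J^{(b,n)}$ is
primitive. Let $b\in Z^I_n$, and write $T\in I\cap L_n$ as $T_n+T'$ with
$T_n\in\K_n$ and $T'\in L_{n+1}$. Then $T_n\in I+L_{n+1}$, so
$\pi_{b,n}(T)=\Pi^{(n)}_b(T_n)=0$. Thus $I\cap L_n\subset J^{(b,n)}$.
Since $J^{(b,n)}$ is prime and does not contain $L_n$, it contains $I$.

If $x_n\in F^I_n$ for all $n$, then $F^x_n\subset F^I_n$ and
$B(F^x_{n+1})\subset B(F^I_{n+1})\subset Z^I_n$. Hence $I\subset J^x$.
Now suppose $I\cap I'\subset J^x$. Then $x_n\in F^I_n\cup F^{I'}_n$ for
all $n$, and we may assume that $x_n\in F^I_n$ for infinitely many $n$.
Since $\Gamma(F^I_{n+1})\subset F^I_n$, this holds for all $n$, and
$I\subset J^x$. So $J^x$ is prime. Prime ideals of a separable
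\cst-algebra are primitive \cite[Section 4.3]{Pe}.
\end{proof}

\begin{lemma}\label{lem:directed}
Let $P$ be a primitive ideal which contains no $L_n$, and put
$F_n=F^P_n$.
\begin{enumerate}
\item $Z^P_n=B(F_{n+1})$ for all $n$.
\item If open sets $U$ and $V$ meet $F_n$ and $F_k$ respectively, then
$F_m\cap U^{(m-n)}\cap V^{(m-k)}\ne\emptyset$ for some $m>\max\{n,k\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P$ is prime, $TL_m\subset P$ implies $T\in P$. So Lemma
\ref{lem:member}(2) gives
\begin{equation}\label{eq:prime}
 P\cap\F^{(m)}=\ker\Pi^{(m)}_{F_m}.
\end{equation}
Let $T\in\K_n$ and $\Pi^{(n)}_{B(F_{n+1})}(T)=0$. By Lemma
\ref{lem:step}(2), (R2) and \eqref{eq:prime}, $T\in P+\K_{n+1}$. Hence
$Z^P_n\subset B(F_{n+1})$, which proves (1).

For (2), use (R3) to choose $T\in\K_n\setminus P$ and
$T'\in\K_k\setminus P$ with $\Pi^{(n)}_{K\setminus U}(T)=0$ and
$\Pi^{(k)}_{K\setminus V}(T')=0$. By primeness there are
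$m>\max\{n,k\}$ and $R\in\F^{(m)}$ with $TRT'\notin P$. By
\eqref{eq:prime} there is $y\in F_m$ with $\Pi^{(m)}_y(TRT')\ne0$. Then
$\Pi^{(m)}_y(T)\ne0$, so $\Gamma^{m-n}(y)$ meets $U$ by Lemma
\ref{lem:step}(1). In the same way $\Gamma^{m-k}(y)$ meets $V$.
\end{proof}

\begin{lemma}\label{lem:generic}
A primitive ideal $P$ which contains no $L_n$ is equal to $J^x$ for some
infinite path $x$.
\end{lemma}
\begin{proof}
Put $F_n=F^P_n$. By Lemma \ref{lem:directed}(1) it suffices to find $x$
with $F^x_n=F_n$ for all $n$. The pure state space $\Omega$ of $A$ is
Polish, and the natural map $q:\Omega\to K$ is continuous, open and onto
\cite[Section 4.3]{Pe}. Fix a complete metric on $\Omega$. Call a
sequence $(U_0,\dots,U_n)$ of open subsets of $\Omega$ a \emph{box} if
\[
 q(U_{i+1})\subset q(U_i)^{(1)}\quad(i<n),\qquad
 q(U_n)\cap F_n\ne\emptyset .
\]

Suppose we are given a box, an $\varepsilon>0$, and a pair $(V,k)$ in
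which $V$ is an open set meeting $F_k$. We refine the box as follows.
Take $m$ from Lemma \ref{lem:directed}(2) for $U=q(U_n)$ and $V$. Put
\[
 U_i=q^{-1}(U^{(i-n)})\quad(n<i<m),\qquad
 U_m=q^{-1}(U^{(m-n)}\cap V^{(m-k)}).
\]
Then $(U_0,\dots,U_m)$ is a box. Choose $\omega_m\in U_m$ with
$q(\omega_m)\in F_m$. For $i=m-1,\dots,0$ choose $\omega_i\in U_i$ with
$q(\omega_i)\in\Gamma(q(\omega_{i+1}))\subset F_i$. For $i=0,\dots,m$
choose an open neighborhood $U'_i$ of $\omega_i$ of diameter less than
$\varepsilon$ with $\overline{U'_i}\subset U_i$, and with
$q(U'_i)\subset q(U'_{i-1})^{(1)}$ if $i>0$. This is possible because
$q(U'_{i-1})^{(1)}$ is open and contains $q(\omega_i)$. We obtain a
longer box $(U'_0,\dots,U'_m)$ in which each $q(U'_i)$ meets $F_i$ and
$q(U'_m)\subset V^{(m-k)}$.

Start from the box $(\Omega)$ and refine repeatedly, with
$\varepsilon\to0$. Let $(V,k)$ run through all pairs in which $V$ belongs
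to a fixed countable base of $K$ and meets $F_k$. The $i$-th entries of
these boxes have exactly one common point. Let $x_i$ be its image under
$q$. Since $q^{-1}(F_i)$ is closed, $x_i\in F_i$.

If $W$ is an open neighborhood of $x_i$, the $i$-th entry eventually lies
in $q^{-1}(W)$, and so $x_{i+1}\in W^{(1)}$. Thus the closed set
$\Gamma(x_{i+1})$ meets every neighborhood of $x_i$. Therefore $x$ is an
infinite path, and $F^x_k\subset F_k$. For each of our pairs $(V,k)$ some
$x_m$ lies in $V^{(m-k)}$, so $F^x_k$ meets $V$. Hence $F^x_k=F_k$.
\end{proof}

\begin{thm}\label{thm:prim}
Let $X$ be a separable full correspondence over a separable unital
\cst-algebra, with unital injective left action. Then
$\Prim\F^{(\infty)}$ is the disjoint union
\[
 \{J^{(b,n)}\mid b\in B,\ n\in\N\}\ \sqcup\
 \{J^x\mid x\text{ is an infinite path}\}.
\]
The ideals $J^{(b,n)}$ are distinct, and $J^x=J^{x'}$ if and only if
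$F^x_n=F^{x'}_n$ for all $n$. The closed subsets are exactly the sets
\[
 \{J^{(b,n)}\mid n\in\N,\ b\in Z_n\}\cup
 \{J^x\mid x_n\in F_n\text{ for all }n\}
\]
with $(F_n,Z_n)_n$ admissible.
\end{thm}
\begin{proof}
Let $P$ be a primitive ideal which contains some $L_m$. Since
$L_0=\F^{(\infty)}$, there is $n$ with $L_{n+1}\subset P$ and
$L_n\not\subset P$. The image of $\K_n$ in $\F^{(\infty)}/P$ is that of
$L_n$, a non-zero ideal. So $P\cap\K_n$ is primitive in $\K_n$, and
$F^P_n=Z^P_n=\overline{\{b\}}$ for some $b\in B$. It follows that
$P\cap L_n=J^{(b,n)}\cap L_n$. Both ideals are prime and neither contains
$L_n$, so $P=J^{(b,n)}$. The remaining statements follow from Proposition
\ref{prop:lattice} and Lemmas \ref{lem:hull} and \ref{lem:generic}.
\end{proof}

We call $X$ \emph{topologically exact} if for each non-empty open set
$U\subset K$ there is $n$ with $U^{(n)}=K$.

\begin{prop}\label{prop:exact}
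$X$ is topologically exact if and only if every non-zero ideal of
$\F^{(\infty)}$ contains some $L_n$.
\end{prop}
\begin{proof}
Let $X$ be topologically exact and let $I$ contain no $L_n$. Then all
$F^I_m$ are non-empty. If $U^{(m)}=K$, then
$F^I_n\supset\Gamma^m(F^I_{n+m})$ meets $U$. So $F^I_n=K$ for all $n$,
and admissibility forces $Z^I_n=B$. The zero ideal has the same sequence,
so $I=0$.

Conversely, let $U$ be open and non-empty, and suppose that the ideal
generated by $\I(K\setminus U)$ contains $L_n$. Take
$u_1,\dots,u_r\in X^{\otimes n}$ with $\sum_i(u_i|u_i)=1$, and put
$T=\sum_i\theta_{u_i,u_i}$. Then $\|\Pi^{(n)}_F(T)\|\ge1/r$ for every
non-empty closed set $F$. There are $m\ge n$ and finitely many
$a_j\in\I(K\setminus U)$ and $R_j,R'_j\in\F^{(m)}$ with
$\|T-\sum_jR_ja_jR'_j\|<1/r$. For any $y\in K$, Lemma \ref{lem:step}(1)
gives $\|\Pi^{(m)}_y(T)\|\ge1/r$. So $\Pi^{(m)}_y(a_j)\ne0$ for some $j$,
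and $\Gamma^m(y)$ meets $U$. Hence $U^{(m)}=K$.
\end{proof}

We return to branched systems. The left $A$-module $X|_y$ is the direct
sum of the evaluations at the points of $\Gamma(y)$. Hence
$X^{\otimes n}|_y\cong\bigoplus_{x\in\Gamma(y)}X^{\otimes n-1}|_x$, and
this Hilbert space has dimension
\[
 d_n(y)=\#\{(x_0,\dots,x_n)\mid x_n=y,\ x_i\in\Gamma(x_{i+1})
 \text{ for }i<n\}\le N^n .
\]
Therefore $\F^{(\infty)}/J^{(b,n)}\cong M_{d_n(b)}(\comp)$.

\begin{defn}
Let $\Z\subset B\times\N$ and put $Z_n=\{b\mid(b,n)\in\Z\}$. We call $\Z$
\emph{stable} if each $Z_n$ is closed, $Z_n=\emptyset$ for large $n$, and
\begin{equation}\label{eq:stable}
 B(\Gamma^{m-n-1}(Z_m))\subset Z_n\qquad(0\le n<m).
\end{equation}
\end{defn}

Every finite set is stable. The left side of \eqref{eq:stable} lies in
$B\cap\Gamma^{m-n}(B)$. So \eqref{eq:stable} is also automatic under the
condition
\begin{equation}\label{eq:norel}
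 B\cap\Gamma^k(B)=\emptyset\qquad(k\ge1).
\end{equation}
For a self-similar map, (B3) implies \eqref{eq:norel}, and the two are
equivalent when $B=B_\gamma$.

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\gamma$ be an arbitrary self-similar map on a compact metric space
$K$, and let $\F^{(\infty)}$ be the core of $\O_\gamma$. Then
\[
 \Z\longmapsto I(\Z)=\bigcap_{(b,n)\in\Z}J^{(b,n)}
\]
is an order reversing bijection from the stable subsets of $B\times\N$
onto the non-zero ideals of $\F^{(\infty)}$, where
$I(\emptyset)=\F^{(\infty)}$. Its inverse sends $I$ to
$\{(b,n)\mid I\subset J^{(b,n)}\}$. The ideal $I(\Z)\cap C(K)$ consists
of the functions vanishing on the closed set
$\bigcup_{(b,n)\in\Z}O_{b,n}$.

For a general branched system, these conclusions hold if and only if the
system is topologically exact.
\end{thm}
\begin{proof}
For a self-similar map, the sets
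$\gamma_{j_1}\circ\dots\circ\gamma_{j_n}(K)$ cover $K$ for each $n$, and
their diameters tend to $0$ uniformly. A non-empty open set $U$ contains
one of them, and then $U^{(n)}=K$. So $X_\gamma$ is topologically exact.

Consider any topologically exact branched system. By Propositions
\ref{prop:lattice} and \ref{prop:exact}, the non-zero ideals correspond
to the admissible sequences with $F_n=\emptyset$ for large $n$. For
eventually empty sequences, the equations $F_n=Z_n\cup\Gamma(F_{n+1})$
are equivalent to
\begin{equation}\label{eq:F}
 F_n=\bigcup_{m\ge n}\Gamma^{m-n}(Z_m).
\end{equation}
Since $B(\cdot)$ preserves finite unions, the conditions
$B(F_{n+1})\subset Z_n$ become \eqref{eq:stable}. Thus the non-zero
ideals correspond to the stable sets. By Lemma \ref{lem:hull} and Theorem
\ref{thm:prim}, the primitive ideals containing the ideal which
corresponds to $\Z$ are the $J^{(b,n)}$ with $(b,n)\in\Z$. So that ideal
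is $I(\Z)$. The case $n=0$ of \eqref{eq:F} gives its intersection with
$C(K)$.

Conversely, each $I(\Z)$ contains some $L_n$. If these are all the
non-zero ideals, the system is topologically exact by Proposition
\ref{prop:exact}.
\end{proof}

\begin{cor}\label{cor:prim}
For a self-similar map, or any topologically exact branched system,
\[
 \Prim\F^{(\infty)}=\{0\}\sqcup\{J^{(b,n)}\mid(b,n)\in B\times\N\},
\]
and the proper closed subsets are the stable sets. Moreover:
\begin{enumerate}
\item The core is simple if and only if $B=\emptyset$. For a self-similar
map this means that every $E_{ij}$ is open.
\item If $b\in B$, then $\bigcap_nJ^{(b,n)}=0$. So the core is simple or
residually finite dimensional.
\item Every quotient by a non-zero ideal is subhomogeneous. All these
quotients are finite dimensional if and only if $B$ is finite.
\end{enumerate}
\end{cor}
\begin{proof}
Infinite paths exist because $\Gamma(K)=K$, and every $J^x$ is zero by
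Proposition \ref{prop:exact}. Theorems \ref{thm:prim} and \ref{thm:main}
now give the primitive ideal space, and (1) follows with the help of
\eqref{eq:BF}. The ideal in (2) contains no $L_n$, so it is zero. If
$L_{n+1}\subset I$, the irreducible representations of $\F^{(\infty)}/I$
have dimension at most $N^n$. If $B$ is finite, every stable set is
finite. If $B$ is infinite, $\F^{(\infty)}/L_1\cong C(B)$ is infinite
dimensional.
\end{proof}

In particular, when $B\ne\emptyset$, the core is just-infinite in the
sense of \cite{GMR} exactly when $B$ is finite. It remains to decide how
much of the ideal structure is seen by the coefficient algebra.

\begin{thm}\label{thm:separate}
Consider a self-similar map, or any topologically exact branched system.
\begin{enumerate}
\item The map $I\mapsto I\cap C(K)$ is injective on the ideals of
$\F^{(\infty)}$ if and only if, for every $(b,n)\in B\times\N$, some
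point of $O_{b,n}$ lies in no $O_{b',m}$ with
$(b',m)\in(B\times\N)\setminus\{(b,n)\}$.
\item Suppose that $\Gamma(y)=h^{-1}(y)$ for a map $h:K\to K$, as is the
case under {\rm(B1)}. Then $I\mapsto I\cap C(K)$ is injective if and only
if \eqref{eq:norel} holds.
\item In general, $I\mapsto(I\cap\K_n)_{n\in\N}$ is injective if and only
if \eqref{eq:norel} holds.
\item For a self-similar map whose contractions are injective, every
non-zero ideal has non-zero intersection with $C(K)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $B\ne\emptyset$, since otherwise the core is simple. Then
every ideal is the intersection of the $J^{(b,n)}$ which contain it, by
Theorem \ref{thm:main} and Corollary \ref{cor:prim}(2).

(1) Let $p\in O_{b,n}$ lie in no other orbit. Then $p\in F^I_0$ if and
only if $I\subset J^{(b,n)}$. This follows from Theorem \ref{thm:main}
for $I\ne0$ and is trivial for $I=0$. So the condition implies that
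$F^I_0$ determines $I$. If the condition fails for $(b,n)$, the finite
set $O_{b,n}$ is covered by the orbits indexed by a finite set $\Z$ not
containing $(b,n)$. Then $I(\Z)$ and $I(\Z\cup\{(b,n)\})$ are distinct
and have the same intersection with $C(K)$.

(2), (3) Suppose that $b'\in O_{b,k}$ with $b,b'\in B$ and $k\ge1$. By
\eqref{eq:F}, the distinct ideals $J^{(b,k)}$ and
$J^{(b,k)}\cap J^{(b',0)}$ have the same sets $F_n$. So
\eqref{eq:norel} is necessary in both statements. Assume
\eqref{eq:norel}. For $I\ne0$, \eqref{eq:F} gives $Z^I_n=F^I_n\cap B$,
and $0$ is the only ideal for which no $F^I_n$ is empty. This proves (3).
In the situation of (2), let $p\in O_{b,n}\cap O_{b',m}$ with $n\le m$.
Then $b=h^n(p)\in O_{b',m-n}$, which forces $(b,n)=(b',m)$. So the orbits
are disjoint and (1) applies.

(4) An injective continuous map $g:K\to K$ sends a closed nowhere dense
set $D$ to a closed nowhere dense set. Indeed, if $U\subset g(D)$ were
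open and non-empty, the same would be true of $g^{-1}(U)\subset D$. By
\eqref{eq:BF}, each $\Gamma^n(B)$ is therefore nowhere dense. For $I\ne0$
the set $F^I_0$ lies in a finite union of these sets, so $F^I_0\ne K$.
\end{proof}

Under Assumption B the stable sets are the finite subsets of
$B_\gamma\times\N$, and $J^{(b,n)}$ is the ideal $\overline{J}^{(b,n)}$
of \cite{KW4}. Theorems \ref{thm:main} and \ref{thm:separate}(2) then
reduce to the main theorem of that paper. In the examples below,
$t_1(y)=y/2$ and $t_2(y)=1-y/2$ are the inverse branches of the tent map.

\begin{exam}(Overlaps)
Let $K=[0,1]$ and $1/2<\lambda<1$. The maps $\lambda y$ and
$\lambda y+1-\lambda$ never agree, so the core is simple. For the maps
$\lambda y$ and $1-\lambda y$ we have $B=\{1/2\}$, and the non-zero
ideals correspond to the finite subsets of $\N$. Neither system satisfies
(B1).
\end{exam}

\begin{exam}(A Cantor set of branch points)
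Let $C$ be the middle third Cantor set, with its maps $c_1(z)=z/3$ and
$c_2(z)=(z+2)/3$. The four maps $t_i\times c_j$ on $K=[0,1]\times C$
satisfy (B1) and (B3), and $B=\{1/2\}\times C$. The non-zero ideals
correspond to all eventually empty sequences of closed subsets of $C$.
Each ideal is determined by its intersection with $C(K)$.
\end{exam}

\begin{exam}(Product of tent maps)
For the four maps $t_i\times t_j$ on $[0,1]^2$, the set $B$ consists of
the points with a coordinate equal to $1/2$. Let $Y\subset[0,1]$ be
closed, $Z_1=\{1/2\}\times Y$, and $Z_n=\emptyset$ for $n\ge2$. If $1$ is
not an accumulation point of $Y$, then $Z_0$ can be any closed subset of
$B$. If it is, \eqref{eq:stable} requires $Z_0$ to contain $(1/4,1/2)$
and $(3/4,1/2)$. In other words, as $y$ increases to $1$, the four
dimensional representation $\pi_{(1/2,y),1}$ tends to the two dimensional
representation $\pi_{(1/2,1),1}$ and also to two characters. So
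\eqref{eq:stable} is a real restriction.
\end{exam}

\begin{exam}((B3) cannot be omitted)
Let $K\subset\comp$ be the attractor of
\[
 \gamma_1(z)=\frac z{10},\quad
 \gamma_2(z)=1+\frac z{10},\quad
 \gamma_3(z)=1-\frac z{10},
\]
\[
 \gamma_4(z)=2+\frac{z-1}{10},\quad
 \gamma_5(z)=2+\frac{i(z-1)}{10}.
\]
The disc $|z|\le5/2$ is invariant. Its images lie in the three disjoint
discs of radius $7/20$ about $0$, $1$ and $2$. Each non-zero point of $K$
is a positive multiple of a point of one of the last two discs, and so
satisfies $|\mathrm{Im}\,z|<\mathrm{Re}\,z$. It follows that each
non-zero point of $K-1$ satisfies $|\mathrm{Im}\,z|<|\mathrm{Re}\,z|$.
Hence the sets $\gamma_j(K)$ meet only at $1=\gamma_2(0)=\gamma_3(0)$ and
at $2=\gamma_4(1)=\gamma_5(1)$. So (B1) and (B2) hold, with $B=\{1,2\}$.
But $2\in O_{1,1}$. The distinct ideals $J^{(1,1)}$ and
$J^{(1,1)}\cap J^{(2,0)}$ have the same intersection with $C(K)$, and
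even with every $\K_n$.
\end{exam}

\begin{exam}((B1) cannot be replaced by the open set condition)
Divide $K=[0,1]^2$ into $25$ equal square cells. Orient the sides of each
square counterclockwise and number them modulo $4$ in that order,
starting with $0$ at the bottom. Let $v_k$ be the initial vertex of side
$k$ of $K$. For a cell $Q$ and a residue $a(Q)$, let $\gamma_Q$ be the
orientation preserving similarity of $K$ onto $Q$ which sends side $0$ to
side $a(Q)$.

Let $Q_{k,1},Q_{k,2},Q_{k,3}$ be the non-corner cells along side $k$ of
$K$, in order, and put $a(Q_{k,l})=k-l$. For these cells, side $a(Q)$ of
$Q$ does not lie on the boundary of the big square. Choose $a(Q)$ with
the same property for the other cells.

The open set condition holds with $(0,1)^2$. Adjacent cells orient their
common side oppositely. So a point $\gamma_Q(c)=\gamma_{Q'}(c)$ with
$Q\ne Q'$ is a vertex or the midpoint of a side of a cell. In particular
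$B=B_\gamma$ is finite. Let $M$ be the set of the vertices of $K$ and the
midpoints of its sides. Each point of $M$ lies in only one cell, as a
vertex or the midpoint of a side. Hence $M\cap B=\emptyset$ and
$\gamma_Q^{-1}(B\cup M)\subset M$ for all $Q$. Thus $P_\gamma\subset M$,
and (B2) and (B3) hold.

Let $p_k$ and $q_k$ be the points at $2/5$ and $3/5$ of the way along
side $k$ of $K$. They lie in $B$, because
\[
 p_k=\gamma_{Q_{k,1}}(v_2)=\gamma_{Q_{k,2}}(v_2),\qquad
 q_k=\gamma_{Q_{k,2}}(v_3)=\gamma_{Q_{k,3}}(v_3).
\]
For each $Q$, the point $\gamma_Q(p_0)$ lies $2/5$ of the way along a
side shared with a cell $Q'$. For the orientation of $Q'$ it lies $3/5$
of the way along, so it equals $\gamma_{Q'}(q_k)$ for some $k$. Therefore
$O_{p_0,1}\subset\bigcup_kO_{q_k,1}$. By Theorem \ref{thm:separate}(1),
the ideals are not determined by their intersections with $C(K)$.
\end{exam}

\begin{exam}(Rational functions)
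Let $h$ be a rational function of degree at least two and $K$ its Julia
set. Then $K$ is perfect and completely invariant, and each non-empty
open $U\subset K$ satisfies $h^n(U)=K$ for some $n$ \cite{Mi}. So the
system is topologically exact, and $B$ is the set of critical points in
$K$. The non-zero ideals of the core correspond to the finite subsets of
$B\times\N$. The ideals are determined by their intersections with $C(K)$
if and only if no iterate $h^k$, $k\ge1$, sends a point of $B$ into $B$.
This fails for $h(z)=(z-2)^2/z^2$, whose Julia set is the sphere and
whose critical points are $2$ and $h(2)=0$.

If we take for $K$ the whole sphere and $h$ is arbitrary, Theorem
\ref{thm:prim} applies. An infinite path is a forward orbit
$x=(h^n(z))_n$, and $F^x_n=h^n(F^x_0)$. So the primitive ideals are the
$J^{(b,n)}$ with $b$ critical, together with one ideal for each of the
distinct sets $\overline{\bigcup_nh^{-n}(h^n(z))}$, $z\in K$.
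\end{exam}

\end{document}
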